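\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\def\P{\mathbb{P}}
\def\AA{\mathbb{A}}
\def\SS{\mathfrak{S}}
\def\DD{\mathfrak{D}}
\def\mumu{\boldsymbol{\mu}}

\title[Parametrizations of invariant quartics]{Unirational parametrizations of $\mathfrak{S}_6$-invariant quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $t\in\mathbb{C}$ and every integer $d\geqslant 2$ the quartic threefold
$$
\sum_{i=0}^{5}x_i=\sum_{i=0}^{5}x_i^4-t\left(\sum_{i=0}^{5}x_i^2\right)^2=0
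$$
admits a dominant rational map of degree $d$ from $\mathbb{P}^3$.
In particular, resolutions of all these quartics have an integral decomposition of the diagonal,
although only four of them are rational.
\end{abstract}

\sloppy
\maketitle

\section{Introduction}
\label{section:intro}

Let $\Bbbk$ be a field of characteristic zero, and let $\P^4\subset\P^5$ be the hyperplane $x_0+\ldots+x_5=0$.
For $t\in\Bbbk$, let $X_t\subset\P^4$ be the quartic threefold
\begin{equation}
\label{equation:quartic}
x_0^4+x_1^4+x_2^4+x_3^4+x_4^4+x_5^4=t\Big(x_0^2+x_1^2+x_2^2+x_3^2+x_4^2+x_5^2\Big)^2.
\end{equation}
The group $\SS_6$ acts on $X_t$ by permuting the coordinates. Put
$$
\DD=\left\{\frac{1}{4},\frac{1}{2},\frac{1}{6},\frac{7}{10}\right\}.
$$
By van der Geer's \cite[Theorem~4.1]{Geer}, the singular locus of $X_t$ consists of $30$ nodes if $t\notin\DD$,
and has dimension at most one for every $t$. In particular, all the quartics $X_t$ are geometrically irreducible.

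Over $\mathbb{C}$, the rationality problem for this pencil is settled.
The Igusa quartic $X_{\frac14}$ is rational because it is dual to the Segre cubic,
and the Burkhardt quartic $X_{\frac12}$ is rational by Todd \cite{Todd}.
Cheltsov and Shramov proved in \cite{CS} that $X_{\frac16}$ and $X_{\frac{7}{10}}$ are rational.
The other members of the pencil are covered by the following result of Beauville.

\begin{theorem}[{\cite{Beauville}}]
\label{theorem:Beauville}
If $\Bbbk=\mathbb{C}$ and $t\notin\DD$, then $X_t$ is not rational.
\end{theorem}

Later Cheltsov, Kuznetsov and Shramov \cite{CKS} constructed conic bundle structures on the quartics $X_t$.
They used them to reprove the above results and to show that every $X_t$ is unirational.
Let us call a dominant rational map $\P^3\dasharrow X_t$ of degree $d$ a \emph{parametrization of degree $d$}.
Then the results above are the first steps in

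\begin{problem}
\label{problem:degrees}
Find all pairs $(t,d)$ such that $X_t$ has a parametrization of degree $d$.
\end{problem}

The main issue here is the parity of $d$. The usual way to parametrize a conic bundle is to make
a base change to a rational multisection, and the degree obtained in this way is even
unless the conic bundle has a rational section.
On the other hand, parametrizations of coprime degrees force the diagonal to decompose,
which fails for a very general quartic threefold by \cite{CTP}.
The first non-rational varieties with parametrizations of coprime degrees were found only recently,
among cubic threefolds, by Yang, Yu and Zhu \cite{YYZ}.

In this paper we solve Problem~\ref{problem:degrees}.

\begin{theorem}
\label{theorem:main}
Suppose that $-3$ and $4t-1$ are squares in $\Bbbk$, which is automatic for $\Bbbk=\mathbb{C}$.
Then $X_t$ has a parametrization of degree $d$ over $\Bbbk$ for every integer $d\geqslant 2$.
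It has a parametrization of degree $1$ over $\Bbbk$ if and only if $t\in\DD$.
\end{theorem}

The assertion about $d=1$ over $\mathbb{C}$ is the known classification recalled above.
The essential new case is that of odd $d\geqslant 3$ and $t\notin\DD$. It implies

\begin{corollary}
\label{corollary:CH0}
Under the assumptions of Theorem~\ref{theorem:main}, let $\widetilde{X}_t$ be a projective resolution of singularities of $X_t$.
Then the degree map $\mathrm{CH}_0\big((\widetilde{X}_t)_L\big)\to\mathbb{Z}$ is an isomorphism for every field $L\supset\Bbbk$.
Equivalently, $\widetilde{X}_t$ has an integral Chow decomposition of the diagonal.
\end{corollary}

We do not know whether $X_t$ is stably rational for $t\notin\DD$.
Corollary~\ref{corollary:CH0} shows that over $\mathbb{C}$ this cannot be disproved by
the specialization method of \cite{Voisin} and \cite{CTP}, or by unramified cohomology.

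To prove Theorem~\ref{theorem:main}, we show that for $t\notin\DD$ the quartic $X_t$ is birational to the quotient of
\emph{another} quartic threefold by $\mumu_3\times\mumu_3$, and that the quotient of the latter threefold
by the diagonal subgroup $\mumu_3$ is rational. This gives a parametrization of degree three.
We then modify it along the fibers of a conic bundle to get all odd degrees.

The idea to obtain degree three from an intermediate quotient of a $\mumu_3\times\mumu_3$-action,
and to compute the quotient by a monomial substitution, is due to Yang, Yu and Zhu \cite{YYZ},
who applied it to cubic threefolds.
The parameter $\sqrt{4t-1}$ and the relation between $X_t$ and the Perazzo cubic fourfold come from \cite{CKS}.
All the facts of this kind that we need are proved below by direct computation.

\begin{remark}
Some assumption on $\Bbbk$ is necessary in Theorem~\ref{theorem:main}.
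By the Cauchy--Schwarz inequality, all coordinates of a real point of $X_{\frac16}$ have the same absolute value.
Thus $X_{\frac16}$ has only ten real points, and it is not unirational over $\mathbb{Q}$.
By Theorem~\ref{theorem:main}, it is rational over $\mathbb{Q}(\sqrt{-3})$.
\end{remark}

The paper is organized as follows.
In Section~\ref{section:family} we include the quartics $X_t$ in a two-parameter family with an action of $\mumu_3\times\mumu_3$,
and prove the rationality of the quotients by the diagonal subgroup.
In Section~\ref{section:conic} we transform $X_t$ into an explicit conic bundle.
In Section~\ref{section:rational} we check that $X_t$ is rational over $\Bbbk$ for $t\in\DD$.
Parametrizations of even and odd degrees are constructed in Sections~\ref{section:even} and~\ref{section:odd}, respectively.

From now on we fix a primitive cube root of unity $\omega\in\Bbbk$ and an element $\tau\in\Bbbk$ with $\tau^2=4t-1$.
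All varieties and maps are defined over $\Bbbk$ unless stated otherwise, and irreducible means geometrically irreducible.
The group of cube roots of unity is denoted by $\mumu_3$.

\section{A family of quartics and their quotients}
\label{section:family}

Let $y_1,y_2,z_1,z_2$ be coordinates on $\AA^4$. Put $A=y_1y_2$ and $B=z_1z_2$.
For $\delta,\varepsilon\in\Bbbk$, let $V_{\delta,\varepsilon}\subset\AA^4$ be the hypersurface
\begin{equation}
\label{equation:V}
y_1^3+y_2^3+z_1^3+z_2^3=\frac14-\frac32(A+B)-\frac34(A-B)^2+\frac34\big(\delta(A+B)+\varepsilon\big)^2.
\end{equation}
The group $G=\mumu_3\times\mumu_3$ acts on it by
$$
(\zeta,\eta)\colon(y_1,y_2,z_1,z_2)\mapsto(\zeta y_1,\zeta^{-1}y_2,\eta z_1,\eta^{-1}z_2).
$$
Let $H\subset G$ be the diagonal subgroup.

\begin{lemma}
\label{lemma:affine}
The threefold $V_{\tau,\tau}$ is isomorphic to a dense open subset of $X_t$.
\end{lemma}

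\begin{proof}
Introduce homogeneous coordinates $m,y_1,y_2,z_1,z_2$ on $\P^4$ by
$$
x_i=m+\omega^iy_1+\omega^{2i}y_2,\qquad x_{i+3}=-m-\omega^iz_1-\omega^{2i}z_2,\qquad i=0,1,2.
$$
Put $\ell=m^2+A+B$. Then $\sum x_i^2=6\ell$ and
$$
\sum x_i^4=18\ell^2-36AB-12m^4+12m\big(y_1^3+y_2^3+z_1^3+z_2^3\big).
$$
Hence in the chart $m=1$ equation~\eqref{equation:quartic} becomes
$$
y_1^3+y_2^3+z_1^3+z_2^3=1+3AB-\frac34\ell^2+\frac34\tau^2\ell^2.
$$
This is~\eqref{equation:V} with $\delta=\varepsilon=\tau$.
\end{proof}

We will also use a model of $V_{\delta,\varepsilon}$ as an intersection of a quadric and a cubic.
Let $r,y_1,y_2,s,z_1,z_2$ be homogeneous coordinates on $\P^5$. For $i=0,1,2$, put
$$
Y_i=r+\omega^iy_1+\omega^{2i}y_2,\qquad Z_i=s+\omega^iz_1+\omega^{2i}z_2.
$$
Consider the forms
\begin{align*}
F&=Y_0Y_1Y_2+Z_0Z_1Z_2=\big(r^3-3rA+y_1^3+y_2^3\big)+\big(s^3-3sB+z_1^3+z_2^3\big),\\
Q_{\delta,\varepsilon}&=(1-\delta)A-(1+\delta)B-(r+s)\big((1+\varepsilon)r-(1-\varepsilon)s\big).
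\end{align*}
Let $\overline{V}_{\delta,\varepsilon}\subset\P^5$ be given by $F=Q_{\delta,\varepsilon}=0$.
The group $G$ acts on it, fixing the coordinates $r$ and $s$.

\begin{lemma}
\label{lemma:two-three}
The open subset $r+s\neq 0$ of $\overline{V}_{\delta,\varepsilon}$ is dense, and is $G$-equivariantly isomorphic to $V_{\delta,\varepsilon}$.
\end{lemma}

\begin{proof}
In the chart $r+s=-1$, the equation $Q_{\delta,\varepsilon}=0$ reads
$$
r-s+A-B=\delta(A+B)+\varepsilon,
$$
so it expresses $r$ and $s$ as polynomials in $A$ and $B$. In the same chart one has
$$
F=y_1^3+y_2^3+z_1^3+z_2^3-\frac14+\frac32(A+B)+\frac34(A-B)^2-\frac34(r-s+A-B)^2.
$$
This gives the isomorphism.

On the hyperplane $r+s=0$, the form $F$ restricts to the irreducible cubic
$y_1^3+y_2^3+z_1^3+z_2^3-3r(A-B)$, and $Q_{\delta,\varepsilon}$ restricts to the non-zero quadric $(1-\delta)A-(1+\delta)B$.
So this hyperplane meets $\overline{V}_{\delta,\varepsilon}$ in a surface,
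while every component of $\overline{V}_{\delta,\varepsilon}$ has dimension at least three.
\end{proof}

\begin{lemma}
\label{lemma:quotient}
Suppose that $\delta\neq 0$ and $V_{\delta,\varepsilon}$ is irreducible. Then $V_{\delta,\varepsilon}/H$ is rational.
\end{lemma}

\begin{proof}
We compute with polynomials in a variable $T$ modulo $T^3-1$. The norm
$$
N(c_0+c_1T+c_2T^2)=c_0^3+c_1^3+c_2^3-3c_0c_1c_2
$$
is multiplicative, and $F=N(r+y_1T+y_2T^2)+N(s+z_1T+z_2T^2)$.

Let $e,w_1,w_2,x$ be variables. Put $n=e^2+e+\frac13$ and
$$
g=1-exT+nx^2T^2,\qquad f=g-xT,\qquad W=1+w_1xT+w_2x^2T^2.
$$
Since $3n=(e+1)^3-e^3$, we have
$$
N(f)-N(g)=\big(3n-(e+1)^3+e^3\big)x^3=0.
$$
Therefore, the form $F$ vanishes identically after the substitution
$$
r+y_1T+y_2T^2=gW,\qquad s+z_1T+z_2T^2=-fW.
$$
Explicitly, this substitution is
\begin{equation}
\label{equation:substitution}
\begin{aligned}
r&=1+x^3(nw_1-ew_2), & s&=-r+x^3w_2,\\
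y_1&=x(w_1-e+nx^3w_2), & z_1&=-y_1+x,\\
y_2&=x^2(n-ew_1+w_2), & z_2&=-y_2+x^2w_1.
\end{aligned}
\end{equation}
It takes $Q_{\delta,\varepsilon}$ to $x^3(R_0+x^3w_2R_1)$ for some polynomials $R_0,R_1\in\Bbbk[e,w_1,w_2]$.
At $w_1=w_2=0$ one has
$$
R_0=n(2\delta e+1+\delta),\qquad R_1=-2\delta n^2.
$$
Both values are non-zero. Hence the element
$$
R=-\frac{R_0}{w_2R_1}
$$
of the field $L=\Bbbk(e,w_1,w_2)$ has a simple pole along $w_2=0$.
In particular, it is not a cube. Let $L^\prime=L(x)$ be the cubic extension given by $x^3=R$.
Then~\eqref{equation:substitution} defines an $L^\prime$-point $P$ of $\overline{V}_{\delta,\varepsilon}$.
It lies in $V_{\delta,\varepsilon}$, because $r+s=Rw_2\neq 0$.

We claim that the ratios of the coordinates of $P$ generate $L^\prime$ over $\Bbbk$. The element
$$
N(W)=1+R(w_1^3-3w_1w_2)+R^2w_2^3
$$
has a pole along $w_2=0$, so $W$ is invertible in $L^\prime[T]/(T^3-1)$. Thus
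$$
\frac{r+y_1T+y_2T^2}{(r+s)+(y_1+z_1)T+(y_2+z_2)T^2}=\frac{gW}{xTW}=-e+nxT+x^{-1}T^2.
$$
The coefficients of the left hand side are rational functions in the ratios of the coordinates of $P$.
This recovers $e$ and $x$, and then
$$
w_1=\frac{y_2+z_2}{x(y_1+z_1)},\qquad w_2=\frac{r+s}{x^2(y_1+z_1)}.
$$
The claim follows.

Since $L^\prime$ has transcendence degree three, the point $P$ is the generic point of $V_{\delta,\varepsilon}$,
and $\Bbbk(V_{\delta,\varepsilon})=L^\prime$. By~\eqref{equation:substitution}, a generator of $H$ acts on $L^\prime$
by fixing $L$ and sending $x$ to $\omega x$. Hence $\Bbbk(V_{\delta,\varepsilon})^H=L$.
\end{proof}

\section{A conic bundle}
\label{section:conic}

In this section we assume that $t\neq\frac14$, so that $\tau\neq 0$. Put
$$
p=\frac{\tau^2-1}{4\tau^2}=\frac{2t-1}{8t-2}.
$$
The values $t=\frac12$, $\frac16$ and $\frac{7}{10}$ correspond to $p=0$, $1$ and $\frac19$, respectively.

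Let $u_1,u_2,v_1,v_2$ be coordinates on $\AA^4$. Put $\alpha=u_1u_2$, $\beta=v_1v_2$, and
\begin{align*}
q_p(\alpha,\beta)&=p-p^2-(1+p)(\alpha+\beta)-\alpha^2+\alpha\beta-\beta^2,\\
\Phi&=q_p(\alpha,\beta)-\alpha(u_1+u_2)-\beta(v_1+v_2).
\end{align*}
Let $M_p\subset\AA^4$ be the quartic threefold $\Phi=0$.

Write $u=u_1$, $v=v_1$ and $K=\Bbbk(u,v)$. On the generic fiber of the projection of $\AA^4$ to the $(u,v)$-plane
we can use $\alpha$ and $\beta$ as coordinates. Then $\Phi=0$ becomes
\begin{equation}
\label{equation:conic}
\Big(1+\frac1u\Big)\alpha^2-\alpha\beta+\Big(1+\frac1v\Big)\beta^2+(u+1+p)\alpha+(v+1+p)\beta+p^2-p=0.
\end{equation}
Let $C\subset\P^2_K$ be the projective conic defined by this equation.

\begin{lemma}
\label{lemma:smooth}
The conic $C$ is smooth, the polynomial $\Phi$ is irreducible, and $\Bbbk(M_p)=K(C)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be four times the determinant of the symmetric matrix of $C$. Expanding it, we get
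\begin{equation}
\label{equation:discriminant}
\Delta=-\frac{1}{uv}\big(uv+u+v+1-p\big)\big(u^2+uv+v^2+(1+3p)(u+v)+4p\big).
\end{equation}
This is non-zero, so $C$ is smooth. The coefficients of $u_2^2$ and $v_2^2$ in $\Phi$ are $-u^2-u$ and $-v^2-v$.
They are coprime, so $\Phi$ is irreducible by Gauss's lemma.
\end{proof}

\begin{lemma}
\label{lemma:birational}
The quartic $X_t$ is birational to $M_p$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemma:affine} and~\ref{lemma:two-three}, the threefold $\overline{V}_{\tau,\tau}$ is irreducible and birational to $X_t$.
So it is enough to find a non-empty open subset of $M_p$ isomorphic to an open subset of $\overline{V}_{\tau,\tau}$.
Put
$$
a=\frac{\tau-1}{2\tau},\qquad b=\frac{\tau+1}{2\tau},\qquad Q=-\frac{Q_{\tau,\tau}}{2\tau}=aA+bB+(r+s)(br+as).
$$
Note that $a+b=1$ and $ab=p$.

Consider the inhomogeneous polynomial $F+3Q$ on the affine space $\AA^6$ with coordinates $r,y_1,y_2,s,z_1,z_2$. Put
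$$
u_i=Y_i-a,\qquad v_i=Z_i-b,\qquad \rho=r-a,\qquad \sigma=s-b.
$$
Then $u_0u_1u_2=\rho^3-3\rho A+y_1^3+y_2^3$ and $v_0v_1v_2=\sigma^3-3\sigma B+z_1^3+z_2^3$. Therefore
\begin{align*}
F+3Q&=u_0u_1u_2+v_0v_1v_2+r^3-\rho^3+s^3-\sigma^3+3(r+s)(br+as)\\
&=u_0u_1u_2+v_0v_1v_2+3(\rho^2+\rho\sigma+\sigma^2)+3(1+p)(\rho+\sigma)+1+3p.
\end{align*}
Substitute $u_0=3\rho-u_1-u_2$ and $v_0=3\sigma-v_1-v_2$, and complete the square in $\rho$ and $\sigma$. This gives
\begin{equation}
\label{equation:square}
F+3Q=\Phi+3(\sigma^\prime-\omega\rho^\prime)(\sigma^\prime-\omega^2\rho^\prime),
\end{equation}
where
$$
\rho^\prime=\rho+\frac{2\alpha-\beta+1+p}{3},\qquad \sigma^\prime=\sigma+\frac{2\beta-\alpha+1+p}{3}.
$$

Now use $r$ and $\mathbf{y}=(Y_1,Y_2,Z_1,Z_2,s-\omega r)$ as linear coordinates on $\AA^6$.
The polynomials $\Phi$ and $\sigma^\prime-\omega\rho^\prime$ depend only on $\mathbf{y}$,
while $\sigma^\prime-\omega^2\rho^\prime$ is the sum of $(\omega-\omega^2)r$ and a polynomial in $\mathbf{y}$.
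By~\eqref{equation:square}, the polynomial $F+3Q$ has degree one in $r$, and the same then holds for its homogeneous components. So
$$
F=F_0+rF_1,\qquad Q=Q_0+rQ_1,
$$
where $F_0$, $F_1$, $Q_0$ and $Q_1$ are forms in $\mathbf{y}$ of degrees $3$, $2$, $2$ and $1$, respectively.
Here $F_1=3(Y_1Y_2+\omega Z_1Z_2)$.

Let $M^\prime\subset\AA^5$ be given by
$$
F_0+3Q_0=F_1+3Q_1=0.
$$
By~\eqref{equation:square}, these equations are equivalent to $\Phi=\sigma^\prime-\omega\rho^\prime=0$.
The equation $\sigma^\prime=\omega\rho^\prime$ expresses $s-\omega r$ as a polynomial in $u_1,u_2,v_1,v_2$.
Hence $M^\prime\cong M_p$. Since $F_1$ is a quadratic polynomial in $u_1,u_2,v_1,v_2$ and $\Phi$ is an irreducible quartic,
the open subset $F_1\neq 0$ of $M^\prime$ is non-empty. Note that $Q_1=-F_1/3$ does not vanish on it.

This open subset is isomorphic to the open subset $F_1Q_1\neq 0$ of $\overline{V}_{\tau,\tau}$ by means of the maps
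$$
\mathbf{y}\mapsto\left[-\frac{Q_0(\mathbf{y})}{Q_1(\mathbf{y})}:\mathbf{y}\right],\qquad
[r:\mathbf{y}]\mapsto\lambda\mathbf{y},\quad\text{where}\ \lambda=-\frac{3Q_1(\mathbf{y})}{F_1(\mathbf{y})}.
$$
Indeed, the image of the first map satisfies $Q=0$ and $F=-3Q=0$.
For the second map, we have $\lambda F_1+3Q_1=0$ and $\lambda F_0+3Q_0=-r(\lambda F_1+3Q_1)=0$ at $\mathbf{y}$,
which means that $\lambda\mathbf{y}\in M^\prime$.
The two maps are mutually inverse, because $\lambda=1$ on $M^\prime$, and $r=-Q_0/Q_1$ on $\overline{V}_{\tau,\tau}$.
\end{proof}

\begin{corollary}
\label{corollary:field}
One has $\Bbbk(X_t)\cong K(C)$.
\end{corollary}

\section{The four rational quartics}
\label{section:rational}

The rationality of $X_t$ for $t\in\DD$ is known over $\mathbb{C}$.
Here we check that it holds over $\Bbbk$.

\begin{lemma}
\label{lemma:rational}
If $t\in\DD$, then $X_t$ is rational over $\Bbbk$.
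\end{lemma}

\begin{proof}
The Igusa quartic $X_{\frac14}$ is projectively dual to the Segre cubic $\sum x_i=\sum x_i^3=0$, and the Gauss map is a birational map between them defined over $\mathbb{Q}$.
The projection from the node $[1:1:1:-1:-1:-1]$ shows that the Segre cubic is rational over $\mathbb{Q}$.

If $t=\frac12$ or $t=\frac16$, then $p^2-p=0$. So the conic $C$ has the $K$-point $\alpha=\beta=0$,
and $X_t$ is rational by Corollary~\ref{corollary:field}.

Let $t=\frac{7}{10}$, so that $p=\frac19$. The restriction of the quadratic form of $C$ to the line $\beta=0$ is a binary form
over $\Bbbk(u)$ with discriminant
$$
(u+1+p)^2-4(p^2-p)\Big(1+\frac1u\Big)=\frac{(3u+2)^2(9u+8)}{81u}.
$$
Put $\theta=u(9u+8)$. Splitting off this binary form, we see that $C$ is isomorphic over $K$ to the conic
$\xi^2-\theta\eta^2=c\Delta$ for some $c\in\Bbbk(u)^*$.
The last factor in~\eqref{equation:discriminant} equals
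$$
\frac19\left(\Big(3v+\frac{3u+4}{2}\Big)^2+\frac34\theta\right).
$$
Since $-3$ is a square, this is a norm from $K(\sqrt{\theta})$, and so it can be removed from the equation.
Thus $C$ is isomorphic to the conic
$$
\xi^2-\theta\eta^2=c^\prime v\big(9(u+1)v+9u+8\big)
$$
for some $c^\prime\in\Bbbk(u)^*$. As an equation in $\xi$, $\eta$ and $v$, this defines a smooth quadric surface over $\Bbbk(u)$
with the rational point $\xi=\eta=v=0$. Hence $K(C)$ is purely transcendental over $\Bbbk(u)$,
and Corollary~\ref{corollary:field} applies.
\end{proof}

\section{Parametrizations of even degree}
\label{section:even}

\begin{remark}
\label{remark:multiples}
The space $\P^3$ has rational self-maps of every degree. Therefore, a threefold with a parametrization of degree $d$
has a parametrization of degree $md$ for every $m\geqslant 1$.
\end{remark}

The next lemma is the usual base change to a rational multisection.

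\begin{lemma}
\label{lemma:even}
If $t\neq\frac14$, then $X_t$ has a parametrization of every even degree.
\end{lemma}

\begin{proof}
The points at infinity of the conic~\eqref{equation:conic} are given by
$$
\Big(1+\frac1u\Big)\kappa^2-\kappa+1+\frac1v=0,
$$
where $\kappa=\alpha/\beta$. The discriminant of this equation has degree one in $1/v$, so it is not a square in $K$.
Thus $L=K(\kappa)$ is a quadratic extension of $K$. Solving the equation for $v$, we see that $L=\Bbbk(u,\kappa)$.
The conic $C$ has an $L$-point, so $L(C)$ is purely transcendental over $\Bbbk$. Since $[L(C):K(C)]=2$,
the assertion follows from Corollary~\ref{corollary:field} and Remark~\ref{remark:multiples}.
\end{proof}

\section{Parametrizations of odd degree}
\label{section:odd}

Suppose that $t\notin\DD$. Then $p^2-p\neq 0$.
We are going to represent $M_p$ birationally as a quotient of another member of the family~\eqref{equation:V}.
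Choose $\delta\in\Bbbk$ with $\delta^2=-\frac13$, and put $\varepsilon=(2p-1)\delta$.
Then the right hand side of~\eqref{equation:V} equals
$$
\frac14-\frac32(A+B)-\frac34(A-B)^2-\frac14(A+B+2p-1)^2=q_p(A,B).
$$
Thus the threefold $V=V_{\delta,\varepsilon}$ is given by
\begin{equation}
\label{equation:cover}
y_1^3+y_2^3+z_1^3+z_2^3=q_p(y_1y_2,z_1z_2).
\end{equation}

\begin{lemma}
\label{lemma:cover}
The threefold $V$ is irreducible, and $V/G$ is birational to $M_p$.
Moreover, $\Bbbk(V)^H$ is the function field of a smooth projective geometrically irreducible curve $\Gamma$ over $K$
that has a morphism $\Gamma\to C$ of degree three and a morphism $\Gamma\to\P^1_K$ of degree two.
\end{lemma}

\begin{proof}
The formulas
$$
u_1=\frac{y_1^2}{y_2},\qquad u_2=\frac{y_2^2}{y_1},\qquad v_1=\frac{z_1^2}{z_2},\qquad v_2=\frac{z_2^2}{z_1}
$$
define an isogeny of four-dimensional tori, which is the quotient by $G$. They give
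$$
\alpha=y_1y_2,\quad \beta=z_1z_2,\quad \alpha(u_1+u_2)=y_1^3+y_2^3,\quad \beta(v_1+v_2)=z_1^3+z_2^3.
$$
Hence the equation $\Phi=0$ pulls back to~\eqref{equation:cover}.
No component of $V$ is a coordinate hyperplane. So a dense open subset of $V$ is a $G$-torsor over an open subset of $M_p$.
Over the field $\Bbbk(M_p)=K(C)$, this torsor is given by
$$
y_1^3=u\alpha,\qquad z_1^3=v\beta.
$$

Let $\overline{K}$ be an algebraic closure of $K$. By~\eqref{equation:conic}, each of the functions $\alpha$ and $\beta$
has a zero of order one or two on the affine part of $C_{\overline{K}}$.
They have no common zero there, because $p^2-p\neq 0$.
Therefore $\alpha^i\beta^j$ is a cube in $\overline{K}(C)$ only if both $i$ and $j$ are divisible by three.
By Kummer theory, $\overline{K}(C)(y_1,z_1)$ is a field of degree nine over $\overline{K}(C)$.
This shows that $V$ is irreducible, that $\Bbbk(V)^G=K(C)$, and that $K$ is algebraically closed in $\Bbbk(V)$.

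Put $w=y_1/z_1$. Then $\Bbbk(V)^H=K(C)(w)$, where
$$
w^3=\frac{u}{v}\cdot\frac{\alpha}{\beta}.
$$
Let $\Gamma$ be the smooth projective curve over $K$ with this function field. It is a triple cover of $C$.
The function $\alpha/\beta$ has degree two on $C$, since it is the projection from the point $\alpha=\beta=0$, which is not on $C$.
So $w^3$ has degree six on $\Gamma$, and $w$ has degree two.
\end{proof}

By Lemma~\ref{lemma:quotient}, we have

\begin{corollary}
\label{corollary:three}
The field $K(\Gamma)$ is purely transcendental over $\Bbbk$. In particular, $X_t$ has a parametrization of degree three.
\end{corollary}

To get the remaining odd degrees, we keep the curve $\Gamma$ and change its map to $C$.

\begin{lemma}
\label{lemma:twist}
For every $m\geqslant 0$ there is a morphism $\Gamma\to C$ of degree $3+2m$ defined over $K$.
\end{lemma}

\begin{proof}
Let $D$ be the quaternion algebra over $K$ whose Severi--Brauer variety is $C$.
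For every field $L\supset K$, the group $(D\otimes_K L)^*$ acts on $C(L)$.
Over $\overline{K}$ we can identify $D$ with the algebra of $2\times 2$ matrices and $C$ with $\P^1$ so that this action is the standard one.

Regard the triple cover $\varphi\colon\Gamma\to C$ as a $K(\Gamma)$-point of $C$, and let $w\in K(\Gamma)$ be a function of degree two.
For $\gamma=(\gamma_0,\ldots,\gamma_m)\in D^{m+1}$, put
$$
\gamma(w)=\gamma_0+\gamma_1w+\ldots+\gamma_mw^m\in D\otimes_KK(\Gamma).
$$
If this element is invertible, then $\gamma(w)\cdot\varphi$ is a $K(\Gamma)$-point of $C$,
that is, a morphism $\varphi_\gamma\colon\Gamma\to C$ over $K$.

Let us compute its degree over $\overline{K}$. The map $\varphi$ is given by two sections $s_0,s_1$ without common zeros
of a line bundle $\mathcal{L}$ of degree three. The map $w$ is given by two sections $t_0,t_1$ without common zeros
of a line bundle $\mathcal{N}$ of degree two. After homogenization, $\gamma(w)$ is a matrix $(h_{ij})$ of binary forms of degree $m$ in $t_0,t_1$,
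and $\varphi_\gamma$ is given by the sections
$$
h_{00}s_0+h_{01}s_1,\qquad h_{10}s_0+h_{11}s_1
$$
of the line bundle $\mathcal{L}\otimes\mathcal{N}^{\otimes m}$ of degree $3+2m$.
So $\deg\varphi_\gamma=3+2m$ provided that $\det(h_{ij})\neq 0$ and these two sections have no common zero.

Both conditions are Zariski open in the affine space $D^{m+1}\otimes_K\overline{K}$.
They hold if $h_{01}=h_{10}=0$ and the forms $h_{00}$ and $h_{11}$ are general.
Since $K$ is infinite, they also hold for some $\gamma\in D^{m+1}$.
\end{proof}

Combining Lemma~\ref{lemma:twist} with Corollaries~\ref{corollary:field} and~\ref{corollary:three}, we obtain

\begin{corollary}
\label{corollary:odd}
If $t\notin\DD$, then $X_t$ has a parametrization of every odd degree $d\geqslant 3$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $t\in\DD$, then all degrees $d\geqslant 1$ occur by Lemma~\ref{lemma:rational} and Remark~\ref{remark:multiples}.
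If $t\notin\DD$, then all degrees $d\geqslant 2$ occur by Lemma~\ref{lemma:even} and Corollary~\ref{corollary:odd}.
In this case the degree $d=1$ does not occur. Indeed, a birational map would be defined over a finitely generated subfield of $\Bbbk$.
This subfield embeds into $\mathbb{C}$, and we would get a contradiction with Theorem~\ref{theorem:Beauville}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:CH0}]
For $d=2$ and $d=3$, Theorem~\ref{theorem:main} gives a morphism $\psi\colon U\to\widetilde{X}_t$ of degree $d$
from a smooth projective rational threefold $U$.
The degree map $\mathrm{CH}_0(U_L)\to\mathbb{Z}$ is an isomorphism, because $\mathrm{CH}_0$ is a birational invariant of smooth projective varieties.
Hence every class $z\in\mathrm{CH}_0\big((\widetilde{X}_t)_L\big)$ of degree zero satisfies $dz=\psi_*\psi^*z=0$.
Thus $2z=3z=0$, so that $z=0$. The degree map is surjective since $\widetilde{X}_t$ has a $\Bbbk$-point.
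For the equivalence with the decomposition of the diagonal, see \cite[\S1]{ACTP}.
\end{proof}

Stably rational threefolds that are not rational were constructed in \cite{BCTSSD}, and recently in \cite{TZ},
using fibrations into quartic del Pezzo surfaces with stably permutation Picard modules.
We have not found such a fibration on $X_t$ for $t\notin\DD$, and the following question remains open.

\begin{problem}
Is the complex quartic $X_t$ stably rational, or at least retract rational, for $t\notin\DD$?
\end{problem}

\end{document}
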